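\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\un}{\mathsf{u}}

\begin{document}

\title[Generic ergodic properties are stable]{All generic ergodic properties are stable under composition with rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
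In this paper we determine which families of aperiodic invertible systems arise when a continuous Lebesgue measure-preserving map of the circle, or of a torus, is composed with all rotations. Every continuous family arises, and it does so for a dense set of maps. It follows that each generic measure-theoretic property of conservative maps or homeomorphisms of a torus is generically shared by all the rotated maps.
\end{abstract}

\maketitle

\section{Introduction}
We study the ergodic theory of continuous Lebesgue measure-preserving maps of the torus $\T^d$, $d\ge1$. The space of these maps is denoted by $C_\lambda(\T^d)$, and the subspace of homeomorphisms by $H_\lambda(\T^d)$. Much is known about a single typical conservative map. In dimension at least two, Oxtoby and Ulam \cite{OU} proved that a generic volume-preserving homeomorphism is ergodic. Alpern \cite{Al} extended this to every property which is generic for automorphisms of a Lebesgue space. For interval maps, weak mixing and zero entropy were shown to be generic in \cite{BT} and \cite{BCOT2}.

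Far less is known about the effect of composing a map with the rotations $r_\alpha(x)=x+\alpha$. Athreya and Boshernitzan \cite{AB} proved that an interval exchange composed with almost any rotation is uniquely ergodic. This led Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite{BCOT} to consider the maps
$$T_{\alpha,\beta}(f)=r_\alpha\circ f\circ r_\beta .$$
On the circle they showed that all these maps are locally eventually onto (leo) for an open dense set of $f$, and that all of them are weakly mixing for a dense $G_\delta$ set of $f$. The title of their paper asks whether such stability is a general feature of generic properties. They also ask what happens on higher dimensional tori, and they set aside the variant in which almost all rotations are considered. We approach these questions through the following one.
\begin{quote}
Which families of measure-preserving systems can be obtained by composing a single map with all rotations?
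\end{quote}

There are two evident restrictions: $T_{\alpha,\beta}(f)$ is conjugate to $f\circ r_{\alpha+\beta}$, and it depends continuously on the parameters. Our main result says that for aperiodic invertible systems there are no others, even when $f$ is confined to a given open set.

\begin{restatable}{thm}{main}\label{thm:main}
Let $d\ge1$ and let $(S_\alpha)_{\alpha\in\T^d}$ be a weakly continuous family of aperiodic automorphisms of the interval $[0,1]$ with Lebesgue measure. There is a dense set of maps $f\in C_\lambda(\T^d)$ such that:
\begin{enumerate}
\item for all $\alpha,\beta\in\T^d$ the map $T_{\alpha,\beta}(f)$ is measure-theoretically isomorphic to $S_{\alpha+\beta}$;
\item the isomorphisms depend continuously on the parameters.
\end{enumerate}
If $d\ge2$, such maps are also dense in the uniform closure of $H_\lambda(\T^d)$.
\end{restatable}

The family may be constant. For instance, every map in $C_\lambda(\T^1)$ is a limit of maps $f$ for which \emph{every} $T_{\alpha,\beta}(f)$ is isomorphic to the rotation by the golden mean. The same holds with the dyadic odometer or a two-sided Bernoulli shift in place of this rotation. The closest earlier realization theorems concern one map at a time. Lind and Thouvenot \cite{LT} modelled every aperiodic ergodic automorphism of finite entropy by an element of $H_\lambda(\T^2)$, and Chandgotia and Meyerovitch \cite{CM} did so for all aperiodic automorphisms and all $d\ge2$. Both proofs end with a change of coordinates which turns an invariant measure into Lebesgue measure. That step is not available to us, because it does not respect rotations.

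Next we answer the title question of \cite{BCOT} for measure-theoretic properties, in every dimension.

\begin{restatable}{thm}{generic}\label{thm:generic}
Let $\mathcal C$ be $C_\lambda(\T^d)$ with $d\ge1$, or $H_\lambda(\T^d)$ with $d\ge2$. For a property $\mathcal P$ which is invariant under measure-theoretic isomorphism the following are equivalent:
\begin{enumerate}
\item $\mathcal P$ is generic among the automorphisms of a Lebesgue space;
\item $\mathcal P$ is generic in $\mathcal C$;
\item there is a dense $G_\delta$ set $\mathcal G\subset\mathcal C$, invariant under every $T_{\alpha,\beta}$, all of whose elements have $\mathcal P$.
\end{enumerate}
\end{restatable}

For homeomorphisms the implication (1)$\Rightarrow$(2) is Alpern's theorem; our concern is (3). The case of weak mixing on the circle is \cite[Theorem 2]{BCOT}. We now obtain that for generic $f$ all the maps $T_{\alpha,\beta}(f)$ are also invertible almost everywhere, rigid, of rank one and of zero entropy, and have singular spectrum. The analogue for invariants of topological conjugacy is false (Example~\ref{ex:top}).

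We then turn to the variant with almost all rotations. The next result shows that the theorem of \cite{AB} has no counterpart on any open set of continuous maps.

\begin{restatable}{cor}{ergset}\label{cor:set}
A set $\Lambda\subset\T^d$ equals $\{\alpha: f\circ r_\alpha\text{ is ergodic}\}$ for some $f\in C_\lambda(\T^d)$ if and only if it is a $G_\delta$ set. In that case it does so for a dense set of $f$. In particular, there is a dense set of $f\in C_\lambda(\T^1)$ such that every $T_{\alpha,\beta}(f)$ is leo and none is ergodic.
\end{restatable}

The proof of Theorem~\ref{thm:main} improves an approximate conjugacy step by step, as in the proofs of generator theorems (see \cite{CM}). The difficulty is that one perturbation of $f$ has to correct the errors of all the maps $f\circ r_\alpha$ at once. We do this with a finite automaton stored in the remote digits of the point. A rotation adds an unknown constant to these digits at each step. The automaton has to work whatever this constant is, and it has to find out $\alpha$ in a time which does not depend on $f$. Three of its ingredients have antecedents in other fields. Cancelling an unknown shift by a reflection is Hahn's spin echo \cite{Hahn}. Computing with registers of unknown content is the idea of catalytic computation \cite{Cat}. Selecting a permutation by shifting a table is the wreath product device of \cite{NN}.

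Our construction does not control inverses. Thus for $d\ge2$ Theorem~\ref{thm:main} gives uniform limits of homeomorphisms, and we do not know whether it holds in $H_\lambda(\T^d)$ itself. It would also be interesting to know whether Theorem~\ref{thm:generic} holds for the rotation group of the sphere.

\section{Preliminaries}

\subsection{Notation and background material}
We write $X=\T^d=\R^d/\Z^d$, with Lebesgue measure $\lambda$ and the distance $|x-y|$ induced by the maximum norm. We write $\Omega=[0,1]$, with Lebesgue measure $\mu$. Measurable sets and maps are considered modulo null sets, and the symbol $\circ$ is often omitted. The metric $\rho(f,g)=\sup_x|f(x)-g(x)|$ is complete on $C_\lambda(X)$, and the subspace $H_\lambda(X)$ is completely metrizable. Since
\begin{equation}\label{e:conj}
T_{\alpha,\beta}(f)=r_\alpha\,(fr_{\alpha+\beta})\,r_\alpha^{-1},
\end{equation}
it is enough to study the maps $fr_\alpha$.

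The uniform probability measure on a finite set $F$ is denoted by $\un_F$. In any abelian group $r_\gamma$ is the translation by $\gamma$. A \emph{coupling} of two probability measures is a measure on the product space which has them as marginals.

Given $N\in\N$ we put $A=(\Z/N\Z)^d$. For $x\in X$ we let $[x]\in A$ be the index $j$ of the cube $j/N+[0,1/N)^d$ which contains $x$. A \emph{cube permutation} is a map which, for some $N$, permutes these cubes by translations.

\subsection{Continuous families}
Measurable maps always carry the topology of convergence in measure, and sets carry the distance given by the measure of the symmetric difference. On the group of automorphisms this is the weak topology. We often use the following consequence of Lusin's theorem: if $F_i\to F$ in measure and if $T_i\to T$ are measure-preserving maps, then $F_iT_i\to FT$ in measure. All families below are indexed by the compact space $X$.

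\begin{lem}\label{l:quant}
Let $B_\alpha\subset\Omega$ be a continuous family of sets of constant positive measure, and let $p_\alpha$ be an $L^1$-continuous family of probability densities on $X$. There are maps $\chi_\alpha\colon B_\alpha\to X$ which send the normalized restriction of $\mu$ to $p_\alpha\lambda$ and which, extended by $0$, depend continuously on $\alpha$.
\end{lem}

\begin{proof}
Fix an isomorphism $\Theta\colon(\Omega,\mu)\to(X,\lambda)$. Put $F_\alpha(\omega)=\mu(B_\alpha\cap[0,\omega])/\mu(B_\alpha)$, let $G_\alpha$ be the quantile function of the density $p_\alpha\circ\Theta$, and set $\chi_\alpha=\Theta G_\alpha F_\alpha$. This map has the required law. If $\alpha'\to\alpha$, then $F_{\alpha'}\to F_\alpha$ uniformly and $G_{\alpha'}\to G_\alpha$ at each continuity point of the monotone function $G_\alpha$. Hence $G_{\alpha'}F_{\alpha'}\to G_\alpha F_\alpha$ almost everywhere on $B_\alpha$. The densities $p_\alpha$ are uniformly integrable, so by Lusin's theorem convergence in measure persists after composing with $\Theta$.
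\end{proof}

From now on the family $(S_\alpha)$ of Theorem~\ref{thm:main} is fixed. We need the strong Rokhlin lemma with parameters.

\begin{lem}\label{l:rok}
Let $\mathcal R$ be a finite partition of $\Omega$ into sets of positive measure, and let $H\in\N$ and $0<\theta<1$. There is a continuous family of sets $B_\alpha$ such that the sets $S_\alpha^tB_\alpha$, $0\le t<H$, are pairwise disjoint and $\mu(B_\alpha\cap R)=(1-\theta)\mu(R)/H$ for all $R\in\mathcal R$.
\end{lem}

\begin{proof}
Write $S=S_\alpha$. For $L\in\N$ let $l(\omega)\in\{0,\dots,L\}$ be the index $l$ for which the real number $S^{-l}\omega$ is smallest. By aperiodicity ties have measure zero, so $l$ is well defined and continuous in $\alpha$. We have $l(S\omega)=l(\omega)+1$ unless $l(S\omega)=0$ or $l(\omega)=L$.

As $L\to\infty$, the measures of $\{l=L\}$ and $\{l=0\}$ decrease to those of the set $\{\omega:\omega<S^t\omega\text{ for all }t\ge1\}$ and of the same set for $S^{-1}$. These sets are null: otherwise the first return map would preserve the measure and strictly increase $\omega$. By Dini's theorem the convergence is uniform in $\alpha$. Fix a large $L$, and for $K\in\N$ put
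$$\phi(\omega)=l(\omega)+\lfloor K S^{-l(\omega)}\omega\rfloor \pmod H .$$
Then $\phi(S\omega)=\phi(\omega)+1$ outside a set whose measure is as small as we wish, uniformly in $\alpha$ and $K$.

The sets $S^{-i}(R\cap\{l=i\})$, $0\le i\le L$, range over a compact subset of the measure algebra. So $\lfloor K\omega\rfloor \bmod H$ equidistributes on them uniformly as $K\to\infty$, and $\mu(R\cap\{\phi=0\})\to\mu(R)/H$ uniformly in $\alpha$. Hence, for suitable $L$ and $K$, the set
$$B'_\alpha=\{\omega:\phi(S^t\omega)=t\text{ for }0\le t<H\}$$
meets each $R$ in measure greater than $(1-\theta)\mu(R)/H$. It is continuous in $\alpha$, and its first $H$ images are disjoint. To obtain $B_\alpha$, keep the leftmost part of the required measure of each $B'_\alpha\cap R$.
\end{proof}

Let $f\in C_\lambda(X)$. A \emph{$\delta$-intertwining} for $f$ is a continuous family of measure-preserving maps $\varphi_\alpha\colon\Omega\to X$ such that
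$$\mu\{\varphi_\alpha S_\alpha\ne fr_\alpha\varphi_\alpha\}\le\delta\quad\text{for all }\alpha\in X.$$
Such families are produced by the following \emph{tower construction}. Take $B_\alpha$ from Lemma~\ref{l:rok} and a continuous family $\chi_\alpha\colon B_\alpha\to X$ sending the normalized measure to $\lambda$. Put
\begin{equation}\label{e:tower}
\varphi_\alpha(S_\alpha^t\omega)=(fr_\alpha)^t\chi_\alpha(\omega)\qquad(\omega\in B_\alpha,\ 0\le t<H).
\end{equation}
On the complement of the tower, which has measure $\theta$, define $\varphi_\alpha$ by Lemma~\ref{l:quant} with $p_\alpha=1$. The result is a $(1/H+\theta)$-intertwining. In particular every $f$ has a $\delta$-intertwining for every $\delta>0$.

\subsection{Perturbations}
We quote two results.
\begin{itemize}
\item \emph{The Oxtoby--Ulam theorem} \cite{OU}. Let two finite non-atomic Borel measures on a closed cube have the same mass, be positive on nonempty open sets, and vanish on the boundary. Then one is the image of the other under a homeomorphism which fixes the boundary pointwise.
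\item \emph{The measure-preserving Lusin theorem} (\cite{Al}, \cite[Chapter 10]{AP}). Let $d\ge2$. For every $\eps>0$ there is $\eps_1>0$ such that each automorphism of $X$ moving almost all points by at most $\eps_1$ is a limit in measure of maps $h\in H_\lambda(X)$ with $\rho(h,\id)<\eps$.
\end{itemize}

\begin{lem}\label{l:lusin}
For every $\eps>0$ there is $\eps_1>0$ with the following property. If $f\in C_\lambda(X)$ and $T$ is a cube permutation with $|T-f|\le\eps_1$ almost everywhere, then $T$ is a limit in measure of maps $g\in C_\lambda(X)$ with $\rho(f,g)<\eps$. If $d\ge2$ and $f\in H_\lambda(X)$, the maps $g$ can be taken in $H_\lambda(X)$.
\end{lem}

\begin{proof}
For the last assertion apply the measure-preserving Lusin theorem to $Tf^{-1}$ and put $g=hf$. For the first one let $\eps_1\le\min\{\eps/2,1/4\}$. The map $T$ permutes the cubes $\Delta_i$ of side $1/K$ by translations, and by subdividing we can take $K$ as large as we wish.

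Let $J_i$ be the closed cube of side $1/(2K)$ concentric with $\Delta_i$. Let $g_0$ map $J_i$ homothetically onto the cube of side $2/K$ concentric with $T\Delta_i$, and let $J_i'\subset J_i$ be the part which is mapped onto $T\Delta_i$. On $\bigcup J_i$ the difference $g_0-f$ lifts to an $\R^d$-valued function bounded by $\eps_1+1/K$. Extend it to $X$ by Tietze's theorem. Then interpolate $g_0$ affinely on a fine triangulation compatible with the $J_i$, and put the images of the vertices outside $\bigcup J_i$ in general position. We obtain a continuous map $g_0$, unchanged on the $J_i$, which is affine and nondegenerate on each simplex and satisfies $\rho(g_0,f)\le\eps_1+2/K$. In particular $(g_0)_*\lambda$ has bounded density.

The stochastic matrix $K^d\lambda(\Delta_i\cap g_0^{-1}T\Delta_{i'})$ has a positive entry whenever $T\Delta_i$ and $T\Delta_{i'}$ touch. So it is irreducible and has a positive stationary vector. This gives a probability measure $\nu_0$, with constant positive density on each $\Delta_i$, such that $\nu_0(g_0^{-1}T\Delta_i)=\nu_0(\Delta_i)$ for all $i$. For small $t>0$ the measure $\lambda-t(g_0)_*\nu_0$ is positive. Lift it through $g_0$ to a measure $\nu'$ on $\bigcup J_i'$, and put $\nu=t\nu_0+\nu'$. Then
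$$(g_0)_*\nu=\lambda\quad\text{and}\quad \nu(\Delta_i)=\lambda(\Delta_i)\ \text{ for all }i.$$
The Oxtoby--Ulam theorem, applied in each cube, gives a homeomorphism $h$ which preserves each cube and satisfies $h_*\lambda=\nu$. Hence $g=g_0h$ belongs to $C_\lambda(X)$, and $\rho(f,g)<\eps$ if $K$ is large. Outside a set of measure at most $t$ we have $h(x)\in\bigcup J'_i$, and then $|g(x)-T(x)|\le1/K$. Take $K$ large and $t$ small.
\end{proof}

\section{Motivational examples}
The first example shows why Theorem~\ref{thm:generic} is stated for measure-theoretic properties.

\begin{example}\label{ex:top}
Let $d=1$. Say that $f$ has property $\mathcal T$ if either its degree is not one, or a lifting $F$ of $f$ satisfies $\max(F-\id)\notin\Z$ and $\min(F-\id)\notin\Z$. In degree one, $\mathcal T$ fails exactly when the graph of some lifting meets the diagonal and stays on one side of it. So $\mathcal T$ is invariant under topological conjugacy, and it is an open condition. Composing with $r_\alpha$ adds $\alpha$ to the maximum and to the minimum. Therefore $\mathcal T$ is dense in $C_\lambda(\T^1)$, but every map in the open set of maps of degree one loses it after some rotation.
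\end{example}

The second example is the basis of our construction. It reduces the continuum of rotations to the translations of a finite group.

\begin{example}\label{ex:flip}
Let $\Gamma=\prod_{i=1}^D\Z/m_i\Z$. Cut the $i$-th coordinate of $\T^D$ into $m_i$ equal arcs, and let $\langle y\rangle\in\Gamma$ be the index of the cell containing $y$. For a permutation $\Sigma$ of $\Gamma$, let $\hat\Sigma$ map each cell $z$ onto the cell $\Sigma z$ by a point reflection. For $\beta\in\T^D$ put $\gamma(y)=\langle y+\beta\rangle-\langle y\rangle$. Then $\gamma(y)$ is independent of $\langle y\rangle$, and
\begin{equation}\label{e:flip}
\big\langle(\hat\Sigma r_\beta)^ty\big\rangle=(\Sigma r_{\gamma(y)})^t\langle y\rangle\quad\text{for all $t\ge0$ and almost all $y$}.
\end{equation}
Indeed, in one coordinate write $y=(z+s)/m$ and $\beta=(b+b')/m$, with $z,b$ integers and $s,b'\in[0,1)$. Then $\gamma(y)=b$ if $s<1-b'$, and $\gamma(y)=b+1$ otherwise, which gives the independence. The map $\hat\Sigma r_\beta$ replaces $s$ by $1-b'-s$ in the first case and by $2-b'-s$ in the second. Almost surely the new value falls under the same case as the old one. So $\gamma$ is constant along orbits, and \eqref{e:flip} follows.
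\end{example}

\section{Error correction in finite groups}\label{sec:finite}

\subsection{A clock and a Markov chain}
We begin with a clock which keeps time whichever translation it is composed with.

\begin{lem}\label{l:clock}
Let $p$ be an odd prime, $m=p-1$ and $n=m^2$. There are a finite abelian group $C$, a permutation $\tau$ of $C$ and a set $E\subset C$ with the following property. For each $\gamma\in C$, call $c\in C$ \emph{regular} if the times $t\in\Z$ with $(\tau r_\gamma)^tc\in E$ form exactly one residue class modulo $n$. Then the regular points have proportion at least $1-2/m$.
\end{lem}

\begin{proof}
Let $C=\Z/p\Z\times(\Z/m\Z)^2$, and let $\zeta$ be a primitive root modulo $p$. Put
$$\tau(c_1,c_2,c_3)=\big(\zeta c_1,\ c_2+\one_{\zeta c_1=0},\ c_3+\one_{\zeta c_1=1}-\one_{\zeta c_1=0}\big)$$
and $E=E_0\cup E_1$, where $E_0=\{c_1=0,\ c_2=0\}$ and $E_1=\{c_1=1,\ c_3=0\}$.

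On the first coordinate $\tau r_\gamma$ has one fixed point $c_*$ and one cycle of length $m$. Consider an orbit with $c_1\ne c_*$. In $m$ steps the contributions of $\gamma$ to $c_2$ and $c_3$ add up to zero. So $c_2$ increases by $\one_{c_*\ne0}$, and $c_3$ increases by $\one_{c_*\ne1}-\one_{c_*\ne0}$. There are three cases.
\begin{itemize}
\item If $c_*=0$, the orbit avoids $E_0$ and meets $E_1$ once every $m^2$ steps.
\item If $c_*=1$, it avoids $E_1$ and meets $E_0$ once every $m^2$ steps.
\item Otherwise it meets $E_0$ once every $m^2$ steps, and $c_3$ has the same value at all times when $c_1=1$. This value is nonzero for a proportion $1-1/m$ of the initial points, and then the orbit avoids $E_1$.
\end{itemize}
So the points which are not regular have proportion at most $1/p+1/m$.
\end{proof}

If $N$ is a multiple of $q$, let $\mathsf K=\{0,\dots,N/q-1\}^d\subset A$. We call its elements \emph{kicks}.

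\begin{lem}\label{l:mix}
For every $q\ge2$ there is $L\in\N$ such that the following holds for all sufficiently large multiples $N$ of $q$ and every permutation $\pi$ of $A$. Consider the Markov chain $j_{i+1}=\pi(j_i+k_i)$, where the $k_i$ are independent with law $\un_{\mathsf K}$. All its $L$-step transition probabilities are at least $1/(2|A|)$.
\end{lem}

\begin{proof}
In one coordinate, the Fourier coefficient of $\un_{\mathsf K}$ at a frequency $0<|\xi|\le N/2$ has modulus
$$\frac{|\sin(\pi\xi/q)|}{(N/q)\,|\sin(\pi\xi/N)|}.$$
This is at most $1/2$ if $|\xi|\ge q$. For each of the finitely many other $\xi$ it tends to a limit smaller than $1$ as $N\to\infty$. So there is $\vartheta=\vartheta(q)<1$ such that, for large $N$, each step of the chain contracts functions of mean zero in $L^2(\un_A)$ by the factor $\vartheta$. The density of $\un_{\mathsf K}$ with respect to $\un_A$ has $L^2$ norm $q^{d/2}$. Use this bound for the first step, and, with the Cauchy--Schwarz inequality, for the last one. The density after $L$ steps then differs from $1$ by at most $q^d\vartheta^{L-2}$ at every point.
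\end{proof}

\subsection{Choice of constants}\label{sec:const}
Fix $0<\eps<1/2$, and take $\eps_1$ from Lemma~\ref{l:lusin}. Choose an integer $q>2/\eps_1$, $q\ge 2$, and take $L$ from Lemma~\ref{l:mix}. Choose an odd prime $p$ with $2/(p-1)<\eps$, and an integer $\ell>4L/\eps$. Put
$$n=(p-1)^2,\qquad \delta=\frac{\eps}{2n\ell}.$$
These constants depend only on $\eps$ and $d$. Fix also a step function $Q\colon\Omega\to[0,1]$ with $|Q(\omega)-\omega|\le\eps$.

For the rest of the section we are given $f\in C_\lambda(X)$, a $\delta$-intertwining $(\varphi_\alpha)$ for $f$, a number $\eta>0$ and an integer $H$. The integer $N$ is any sufficiently large multiple of $q$.

Following Lax \cite{Lax}, choose a permutation $\sigma$ of $A$ such that the image under $f$ of each cube $j$ meets the cube $\sigma j$. It exists by Hall's marriage theorem, since $f$ preserves $\lambda$ and so the image of any $s$ cubes meets at least $s$ cubes. By uniform continuity, for large $N$ and all $x\in X$, $a\in A$ we have
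\begin{align}
|\sigma[x]/N-f(x)|&<\eps_1/4,\label{e:lax1}\\
|(\sigma r_a)^t[x]/N-(fr_{a/N})^tx|&<\eta\qquad(0\le t\le2n\ell).\label{e:lax2}
\end{align}
We say that a pair $(x,v)\in X\times[0,1]$ \emph{describes $\omega$ at $\alpha$ within $\eta$} if
$$|x-\varphi_\alpha(\omega)|<\eta\quad\text{and}\quad v=Q(\omega).$$

\subsection{Steering by small kicks}
We first correct the errors for each $a\in A$ separately. The kicks are read from a register $Y$ by a rule which does not depend on $a$, but the evolution of the register is allowed to depend on $a$.

\begin{lem}\label{l:steer}
There are a group $Y=(\Z/n\Z)^s$, a map $k\colon Y\to\mathsf K$, and permutations $w_{a,j}$ of $Y$ for $a,j\in A$, with the following property. For $a\in A$ put $\alpha=a/N$ and
$$W_a(j,y)=\Big((\sigma r_a)^{2n}\big(j+k(y)\big),\ w_{a,\,j+k(y)}(y)\Big).$$
There are a coupling of $\mu$ and $\un_{A\times Y}$, and functions $v_0,\dots,v_{2n-1}\colon A\times Y\to[0,1]$, such that for each $0\le i\le H$ the following event has probability at least $1-3\eps$. The point $(j_i,y_i)=W_a^i(j,y)$ satisfies $k(y_i)=0$, and for all $0\le t<2n$ the pair
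$$\big((\sigma r_a)^tj_i/N,\ v_t(j_i,y_i)\big)$$
describes $S_\alpha^{2ni+t}\omega$ at $\alpha$ within $\eta$.
\end{lem}

\begin{proof}
Fix $a$, and write $\pi=(\sigma r_a)^{2n}$, $S=S_\alpha$, $\bar S=S^{2n}$ and $\varphi=\varphi_\alpha$. Call $(\omega,j,k)\in\Omega\times A\times\mathsf K$ \emph{good} if $k=0$ and $|(\sigma r_a)^tj/N-\varphi(S^t\omega)|<\eta$ for $0\le t<2n$.

\emph{Step 1: a path with prescribed ends.} Choose $\omega$ with law $\mu$. We define a random path $j_{i+1}=\pi(j_i+k_i)$, $0\le i<\ell$, from $j_0=[\varphi(\omega)]$ to $j_\ell=[\varphi(\bar S^\ell\omega)]$. For $i<\ell-2L$ put $k_i=0$. Choose $j_{\ell-L}$ uniformly and independently of $\omega$. Fill each of the two remaining gaps of length $L$ with the chain of Lemma~\ref{l:mix}, conditioned on its endpoints.

The two endpoints of either gap are independent and uniform. By Lemma~\ref{l:mix}, the law of the path in the gap therefore has density at most $2$ with respect to the law of the stationary chain. So the law of $(j_i,k_i)$ is at most $2\,\un_A\times\un_{\mathsf K}$ for $i\ge\ell-2L$. For smaller $i$ it equals $\un_A\times\one_0$, where $\one_0$ is the point mass at $0$.

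Let $M_0$ be the average over $0\le i<\ell$ of the laws of $(\bar S^i\omega,j_i,k_i)$. The pairs $(\bar S^\ell\omega,j_\ell)$ and $(\omega,j_0)$ have the same law. Hence $M_0$ is \emph{balanced}, by which we mean that it has the same image under the two maps
$$(\omega,j,k)\mapsto(\omega,j)\quad\text{and}\quad(\omega,j,k)\mapsto(\bar S\omega,\pi(j+k)).$$
Outside a set of measure $2n\ell\delta=\eps$ we have $\varphi(S^t\omega)=(fr_\alpha)^t\varphi(\omega)$ for all $0\le t\le2n\ell$. So by \eqref{e:lax2} the good triples have $M_0$-measure at least $(1-2L/\ell)(1-\eps)$.

\emph{Step 2: removing the dependence of the kicks on $a$.} The $(j,k)$-marginal of $M_0$ is at most $\un_A\times\tilde\kappa$, where
$$\tilde\kappa=(1-2L/\ell)\one_0+(4L/\ell)\un_{\mathsf K}.$$
Let $M_1\ge0$ be the difference of these two measures. Each of them has the same image under $j$ as under $\pi(j+k)$, and hence so does $M_1$. Therefore
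$$M=\frac{M_0+\mu\times M_1}{1+2L/\ell}$$
is a balanced probability measure with $\Omega$-marginal $\mu$. Its $(j,k)$-marginal is $\un_A\times\kappa$, where $\kappa=\tilde\kappa/(1+2L/\ell)$ does not depend on $a$. The good triples have $M$-measure at least $1-4L/\ell-\eps>1-2\eps$.

\emph{Step 3: a stationary system.} As $M$ is balanced, there is a stationary Markov chain $(\omega_i,j_i,k_i)_{i\in\Z}$ whose one-dimensional law is $M$, with $\omega_{i+1}=\bar S\omega_i$ and $j_{i+1}=\pi(j_i+k_i)$. Fix a step function $\tilde k\colon[0,1)\to\mathsf K$ with law $\kappa$, the same for all $a$. The path space of the chain is non-atomic, and $(j_0,k_0)$ has law $\un_A\times\kappa$. So we can identify the path space with $A\times[0,1)$ in such a way that $j_0=j$ and $k_0=\tilde k(y)$.

Let $\tilde W$ be the shift in these coordinates. The map $(j,y)\mapsto(j+\tilde k(y),y)$ is an automorphism, and the composition of its inverse with $\tilde W$ sends $\{j\}\times[0,1)$ onto $\{\pi j\}\times[0,1)$. Consequently
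$$\tilde W(j,y)=\big(\pi(j+\tilde k(y)),\ \tilde w_{a,\,j+\tilde k(y)}(y)\big)$$
for some automorphisms $\tilde w_{a,j}$ of $[0,1)$. Put $\tilde v_t=Q(S^t\omega_0)$, and take $\omega=\omega_0$. By stationarity, the event in the statement, written for $\tilde W,\tilde k,\tilde v_t$, has probability greater than $1-2\eps$ for every $i$.

\emph{Step 4: discretization.} Identify $Y=(\Z/n\Z)^s$ with the set of the $n^s$ equal subintervals of $[0,1)$. As $s\to\infty$, the automorphisms $\tilde w_{a,j}$ are weak limits of permutations $w_{a,j}$ of these intervals. The finite-valued functions $\tilde k$ and $\tilde v_t$ are limits in measure of functions $k$ on $Y$ and $v_t$ on $A\times Y$, with the same sets of values. Then $W_a\to\tilde W$ weakly. So for large $s$, and for all $a$ and $i\le H$, outside a set of measure $\eps$ the values of $j,k,v_0,\dots,v_{2n-1}$ at $W_a^i(j,y)$ agree with those of $j,\tilde k,\tilde v_0,\dots,\tilde v_{2n-1}$ at $\tilde W^i(j,y)$. As the coupling we take the joint law of $\omega_0$, $j$ and the subinterval containing $y$.
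\end{proof}

\subsection{One permutation for all translations}
We now build a single permutation which, composed with any translation, runs the appropriate $W_a$. For $z\in A\times Z$ we write $z^A$ for the first coordinate.

\begin{prop}\label{p:machine}
There are a finite abelian group $Z$ and a permutation $\Sigma$ of $\Gamma=A\times Z$ such that:
\begin{enumerate}
\item $(\Sigma z)^A-\sigma(z^A)\in\mathsf K$ for all $z\in\Gamma$;
\item for each $\gamma\in\Gamma$ there are a coupling $\nu_\gamma$ of $\mu$ and $\un_\Gamma$ and a function $\psi_\gamma\colon\Gamma\to[0,1]$ with the following property. Put $\alpha=\gamma^A/N$ and $z_t=(\Sigma r_\gamma)^tz$. For each $0\le t<H$, with $\nu_\gamma$-probability at least $1-4\eps$, the pair $(z_t^A/N,\psi_\gamma(z_t))$ describes $S_\alpha^t\omega$ at $\alpha$ within $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The permutation.} With $C,\tau,E$ from Lemma~\ref{l:clock} and $Y$ from Lemma~\ref{l:steer}, let
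$$\Gamma=A\times C\times A^{\Z/n\Z}\times\Z/2\Z\times Y^A .$$
A point $z=(j,c,b,e,\yy)$ consists of the position $j$, the clock $c$, a cyclic tape $b$, a bit $e$ and a table $\yy$. Define a permutation $F$ by
$$F(j,c,b,e,\yy)=(\sigma j,\tau c,b',e,\yy),\qquad b'_i=b_{i+1}+\one_{i=-1}\,\sigma j .$$
For $u\in A$ let $\sh_u$ be the shift of the table which moves each entry from place $i$ to place $i+u$. Define two $A$-valued functions on $\Gamma$:
$$u^+=b_{-1}-b_{-2},\qquad u^-=u^+-j+\sigma^{-1}j .$$
Let $G$ be the identity when $c\notin E$. When $c\in E$, let $G$ perform the following operations in the order given, and then change the bit $e$.
\begin{itemize}
\item If $e=0$: apply $\sh_{-u^-}$; replace $j$ by $j+k(\yy_0)$; apply $\sh_{-u^+}$.
\item If $e=1$: apply $\sh_{u^-}$; for every $i\in A$ replace $\yy_i$ by $w_{i,\,(\sigma r_i)^{-n}j}(\yy_i)$; apply $\sh_{u^+}$.
\end{itemize}
Each operation is invertible, so $G$ is a permutation. It does not change $c$ or $b$. Put $\Sigma=GF$. Then (1) holds.

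\emph{One lap of the clock.} Fix $\gamma$, and let $a=\gamma^A$ and $V=\Sigma r_\gamma=G(Fr_\gamma)$. The clock evolves autonomously as in Lemma~\ref{l:clock}. Call $z$ regular if its clock is regular. The regular points form a $V$-invariant set of measure at least $1-\eps$.

Let $z$ be regular with $c\in E$. Then $V^tz=(Fr_\gamma)^tz$ for $0\le t<n$, and $V^nz=Gz'$, where $z'=(Fr_\gamma)^nz$ has its clock in $E$. The number $n$ is even and annihilates $Y$, so $z'$ has the same bit and the same table as $z$.

Let $j_t=(\sigma r_a)^tz^A$. During these $n$ steps the content of cell $i$ of the tape, $0\le i<n$, travels once around the tape and returns to cell $i$. On the way it gains $j_{i+1}$. It also gains the sum of the $n$ tape coordinates of $\gamma$, which does not depend on $i$. Therefore
$$u^+(z')=u^+(z)+j_n-j_{n-1}.$$
Since $j_{n-1}=\sigma^{-1}j_n-a$, this says that
\begin{equation}\label{e:speed}
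u^-(z')-u^+(z)=a .
\end{equation}
Thus the last shift in one application of $G$ and the first shift in the next one compose to $\sh_a$ when the first application starts with $e=0$. They compose to $\sh_{-a}$ when it starts with $e=1$.

\emph{Two laps.} Let $\mathcal B$ be the set of regular points with $c\in E$ and $e=1$. The sets $V^t\mathcal B$, $0\le t<2n$, partition the regular points, and $V^{2n}\mathcal B=\mathcal B$. A point $z\in\mathcal B$ is the image under $G$ of a point $(j,c,b,0,\yy)$. Put $\Pi(z)=(j,y)$, where $y$ is the entry at place $0$ of the table $\sh_{-u^-}\yy$, with $u^-$ evaluated at $G^{-1}z$. Then $\Pi$ sends $\un_{\mathcal B}$ to $\un_{A\times Y}$, and
\begin{equation}\label{e:pos}
(V^tz)^A=(\sigma r_a)^t\big(j+k(y)\big)\qquad(0\le t<2n).
\end{equation}
Now follow the entry $y$. By \eqref{e:speed}, after the first shift at time $n$ it is at place $a$. At that moment the position is $(\sigma r_a)^n(j+k(y))$, so the entry is replaced by $w_{a,\,j+k(y)}(y)$. By \eqref{e:speed} again, after the first shift at time $2n$ it is back at place $0$. Hence
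\begin{equation}\label{e:sim}
\Pi V^{2n}=W_a\Pi\quad\text{on }\mathcal B .
\end{equation}

\emph{The coupling.} Choose $z\in\mathcal B$ uniformly. Choose $\omega$ from its conditional law given $\Pi(z)$ in the coupling of Lemma~\ref{l:steer}, and choose $t_0\in\{0,\dots,2n-1\}$ uniformly and independently. The law of $(S_\alpha^{t_0}\omega,V^{t_0}z)$ couples $\mu$ with the uniform measure on the regular points. Use the product coupling on the remaining points, and combine the two with their weights to obtain $\nu_\gamma$. Put
$$\psi_\gamma(V^{t'}z)=v_{t'}(\Pi z)\qquad(z\in\mathcal B,\ 0\le t'<2n),$$
and $\psi_\gamma=0$ elsewhere. For $t<H$ write $t_0+t=2ni+t'$ with $0\le t'<2n$; then $i\le H$. Now (2) follows from \eqref{e:pos}, \eqref{e:sim} and Lemma~\ref{l:steer}.
\end{proof}

\section{Every continuous family occurs}

\subsection{From finite groups to the torus}
The next lemma stores the group $Z$ in the digits of a point of $X$.

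\begin{lem}\label{l:digits}
Let $Z$ be a finite abelian group, let $\Sigma$ be a permutation of $\Gamma=A\times Z$, and let $H\in\N$ and $\eps>0$. There are a cube permutation $T$ of $X$, a map $P\colon X\to\Gamma$ with law $\un_\Gamma$, and a continuous family of maps $\gamma_\alpha\colon X\to\Gamma$ such that:
\begin{enumerate}
\item $P(x)^A=[x]$ and $PT=\Sigma P$;
\item $\gamma_\alpha$ is independent of $P$, and $|\gamma_\alpha^A/N-\alpha|\le1/N$;
\item for every $\alpha$, outside a set of measure less than $\eps$,
$$P\big((Tr_\alpha)^tx\big)=(\Sigma r_{\gamma_\alpha(x)})^tP(x)\qquad(0\le t\le H).$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Gamma=\prod_{i=1}^D\Z/m_i\Z$, where the first $d$ factors form $A$, and use the notation of Example~\ref{ex:flip}. Let $K$ be a large common multiple of the $m_i$. Then $\hat\Sigma$ permutes the cubes of side $1/K$ in $\T^D$. Consider the homomorphism
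$$\iota\colon X\to\T^D,\qquad\iota(x)=(x,Kx_1,K^2x_1,\dots,K^{D-d}x_1).$$
The preimage of a cube $\Delta$ of side $1/K$ is obtained by fixing $D-d+1$ digits of $x_1$ in base $K$ and one digit of each other coordinate. So the sets $\iota^{-1}\Delta$ are boxes of measure $K^{-D}$, all translates of one another. Let $T$ translate $\iota^{-1}\Delta$ onto $\iota^{-1}\hat\Sigma\Delta$. Then $T$ is a cube permutation, and $|\iota T-\hat\Sigma\iota|\le1/K$ almost everywhere.

Choose a measure isomorphism $J\colon X\to\T^D$ which maps each $\iota^{-1}\Delta$ onto $\Delta$. Put
$$P(x)=\langle\iota x\rangle=\langle Jx\rangle,\qquad\gamma_\alpha(x)=\langle Jx+\iota\alpha\rangle-\langle Jx\rangle .$$
Then $\gamma_\alpha$ is continuous in $\alpha$ and (1) holds. Property (2) follows from Example~\ref{ex:flip}.

Let $x_t=(Tr_\alpha)^tx$ and $y_t=(\hat\Sigma r_{\iota\alpha})^tJx$. Each point $y_t+\iota\alpha$ is uniformly distributed. So for large $K$, independent of $\alpha$, outside a set of measure less than $\eps$ all these points with $t<H$ are at distance greater than $(H+1)/K$ from the boundaries of the cells. For such $x$ we claim that $|\iota x_t-y_t|\le(t+1)/K$ and $P(x_t)=\langle y_t\rangle$ for $t\le H$. This is true for $t=0$. If it holds for some $t<H$, then $\iota(x_t+\alpha)$ and $y_t+\iota\alpha$ lie in the same cell, on which $\hat\Sigma$ is an isometry. This gives both assertions for $t+1$. Now (3) follows from \eqref{e:flip}.
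\end{proof}

\subsection{Improving an intertwining}
It is essential in the next statement that $\delta$ does not depend on $f$.

\begin{prop}\label{p:step}
For every $\eps>0$ there is $\delta(\eps)>0$ with the following property. Let $f\in C_\lambda(X)$, let $(\varphi_\alpha)$ be a $\delta(\eps)$-intertwining for $f$, and let $\eta,\delta'>0$. Then there are $g\in C_\lambda(X)$ and a $\delta'$-intertwining $(\varphi'_\alpha)$ for $g$ such that:
\begin{enumerate}
\item $\rho(f,g)<\eps$;
\item $\mu\{|\varphi'_\alpha-\varphi_\alpha|\ge\eta\}<\eps$ for every $\alpha$;
\item for every $\alpha$ there is a continuous function $\psi\colon X\to[0,1]$ with $$\int|\psi(\varphi'_\alpha(\omega))-\omega|\,d\mu<\eps.$$
\end{enumerate}
If $d\ge2$ and $f\in H_\lambda(X)$, then $g$ can be taken in $H_\lambda(X)$.
\end{prop}

\begin{proof}
It suffices to obtain the conclusions with $11\eps$ in place of $\eps$ and $5\eta$ in place of $\eta$. Take the constants of Section~\ref{sec:const}. Choose $H$ and $0<\theta\le\eps$ with $1/H+\theta\le\delta'$. Take $N$ large enough for Section~\ref{sec:finite}, with $1/N<\min\{\eta,\eps_1/4\}$, and such that
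\begin{equation}\label{e:near}
\mu\big\{|\varphi_\alpha S_\alpha^t-\varphi_{\alpha'}S_{\alpha'}^t|\ge\eta\ \text{ or }\ QS_\alpha^t\ne QS_{\alpha'}^t\big\}<\eps
\end{equation}
whenever $0\le t<H$ and $|\alpha-\alpha'|\le1/N$. Apply Proposition~\ref{p:machine}, and then Lemma~\ref{l:digits}.

\emph{Step 1: the map $g$.} By \eqref{e:lax1}, Proposition~\ref{p:machine}(1) and Lemma~\ref{l:digits}(1),
$$|T-f|\le\eps_1/4+1/q+1/N\le\eps_1 .$$
The measure of the exceptional set in Lemma~\ref{l:digits}(3) is a continuous function of $\alpha$ and of the measure-preserving map $T$. By compactness, that property remains true for all $\alpha$ when $T$ is replaced by any measure-preserving map sufficiently close to it in measure. Lemma~\ref{l:lusin} provides such a map $g\in C_\lambda(X)$ with $\rho(f,g)<\eps$, and $g$ is a homeomorphism in the case described in the last sentence of the statement.

\emph{Step 2: a coupling.} Define a measure $\bar\nu_\alpha$ on $\Omega\times X$ as follows. Choose $x$ with law $\lambda$, and then choose $\omega$ from its conditional law under $\nu_{\gamma_\alpha(x)}$ given $z=P(x)$. By Lemma~\ref{l:digits}(2), conditionally on $\gamma_\alpha(x)=\gamma$ the pair $(\omega,P(x))$ has law $\nu_\gamma$. In particular $\bar\nu_\alpha$ is a coupling of $\mu$ and $\lambda$. Put
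$$\bar\psi_\alpha(x)=\psi_{\gamma}(P(x)),\quad\text{where }\gamma=\Sigma^{-1}P\big(g(x+\alpha)\big)-P(x).$$
Let $x_t=(gr_\alpha)^tx$. If $x$ is not exceptional in the sense of Step 1, then for $t<H$ the element $\gamma$ computed in this way at $x_t$ equals $\gamma_\alpha(x)$. Combine this with Proposition~\ref{p:machine}(2), with \eqref{e:near} and with $1/N<\eta$. For each $0\le t<H$ we obtain
\begin{equation}\label{e:descr}
\bar\nu_\alpha\big\{(x_t,\bar\psi_\alpha(x_t))\text{ describes $S_\alpha^t\omega$ at $\alpha$ within }3\eta\big\}\ge1-6\eps .
\end{equation}

\emph{Step 3: from the coupling to a map.} The functions $\varphi_\alpha S_\alpha^t$ and $QS_\alpha^t$, $t<H$, form compact families. So there are a partition $\mathcal R$ of $\Omega$ into equal intervals and $\mathcal R$-measurable functions $\varphi_{\alpha,t}$ and $Q_{\alpha,t}$ such that, for all $\alpha$ and $t<H$,
\begin{equation}\label{e:R}
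|\varphi_{\alpha,t}-\varphi_\alpha S_\alpha^t|<\eta\quad\text{and}\quad Q_{\alpha,t}=QS_\alpha^t
\end{equation}
outside a set of measure $\eps/(2H)$. By \eqref{e:descr}, the event
\begin{equation}\label{e:event}
|x_t-\varphi_{\alpha,t}(\omega)|<4\eta,\qquad\bar\psi_\alpha(x_t)=Q_{\alpha,t}(\omega)
\end{equation}
has $\bar\nu_\alpha$-probability at least $1-7\eps$. It depends on $\omega$ only through the atom $\mathcal R(\omega)$.

Take $B_\alpha$ from Lemma~\ref{l:rok} for $\mathcal R,H,\theta$, and let $\mu_\alpha$ be the normalized restriction of $\mu$ to $B_\alpha$. Then $\mu_\alpha(R)=\mu(R)$ for $R\in\mathcal R$, and $\mu_\alpha\le2H\mu$. Under $\bar\nu_\alpha$ the conditional law of $x$ given $\omega\in R$ has the density
$$p_{\alpha,R}(x)=|\Gamma|\,\nu_{\gamma_\alpha(x)}\big(R\times\{P(x)\}\big)/\mu(R),$$
which is $L^1$-continuous in $\alpha$. Apply Lemma~\ref{l:quant} on each set $B_\alpha\cap R$. We get a continuous family $\chi_\alpha\colon B_\alpha\to X$ such that the law of $(\mathcal R(\omega),\chi_\alpha(\omega))$ under $\mu_\alpha$ equals the law of $(\mathcal R(\omega),x)$ under $\bar\nu_\alpha$. In particular $\chi_\alpha$ has law $\lambda$. The tower construction \eqref{e:tower}, applied to $g$, gives a $\delta'$-intertwining $(\varphi'_\alpha)$.

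The event \eqref{e:event} with $x_t=\varphi'_\alpha(S_\alpha^t\omega)$ has $\mu_\alpha$-probability at least $1-7\eps$, and \eqref{e:R} holds with $\mu_\alpha$-probability at least $1-\eps$. Sum over the levels of the tower and add its complement. We find that
$$|\varphi'_\alpha-\varphi_\alpha|<5\eta\quad\text{and}\quad\bar\psi_\alpha\varphi'_\alpha=Q$$
outside a set of measure $9\eps$. This proves (2), and it gives $\int|\bar\psi_\alpha(\varphi'_\alpha(\omega))-\omega|\,d\mu\le10\eps$. Since $\varphi'_\alpha$ preserves measure, (3) follows by approximating $\bar\psi_\alpha$ in $L^1(\lambda)$ by a continuous function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We recall the statement.
\main*

\begin{proof}
Let $f_1\in C_\lambda(X)$ and $\eps>0$. For $i\ge1$ put $\eps^{(i)}=2^{-i}\eps$ and $\delta_i=\min\{\delta(\eps^{(i)}),1/i\}$. The tower construction gives a $\delta_1$-intertwining $(\varphi^1_\alpha)$ for $f_1$.

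Suppose that we have constructed $f_i$, a $\delta_i$-intertwining $(\varphi_\alpha^i)$ for it, and finite sets $\Psi_1,\dots,\Psi_{i-1}$ of continuous functions $X\to[0,1]$. Choose $0<\eta_i\le\eps^{(i)}$ such that each of these functions varies by at most $\eps^{(i)}$ between points at distance less than $\eta_i$. Proposition~\ref{p:step}, applied with $\eps^{(i)},\eta_i,\delta_{i+1}$, gives $f_{i+1}$ and $(\varphi_\alpha^{i+1})$. By its part (3), continuity in $\alpha$ and compactness, there is a finite set $\Psi_i$ of continuous functions $X\to[0,1]$ such that
$$\min_{\psi\in\Psi_i}\int|\psi(\varphi_\alpha^{i+1}(\omega))-\omega|\,d\mu<\eps^{(i)}\quad\text{for all }\alpha .$$

The maps $f_i$ converge uniformly to some $f\in C_\lambda(X)$ with $\rho(f,f_1)\le\eps$. The maps $\varphi_\alpha^i$ converge in measure, uniformly in $\alpha$, to a continuous family of measure-preserving maps $\varphi_\alpha$. Since $\delta_i\to0$, we have
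$$\varphi_\alpha S_\alpha=fr_\alpha\varphi_\alpha\quad\text{almost everywhere, for every }\alpha .$$
For $\psi\in\Psi_i$ and $i'>i$, the choice of $\eta_{i'}$ gives $\int|\psi\varphi_\alpha^{i'+1}-\psi\varphi_\alpha^{i'}|\,d\mu\le2\eps^{(i')}$. Hence
$$\min_{\psi\in\Psi_i}\int|\psi(\varphi_\alpha(\omega))-\omega|\,d\mu\le3\eps^{(i)}\quad\text{for all $i$ and }\alpha .$$
Thus $\omega$ is almost everywhere a measurable function of $\varphi_\alpha(\omega)$, and $\varphi_\alpha$ is an isomorphism. By \eqref{e:conj}, the map $r_\alpha\varphi_{\alpha+\beta}$ is an isomorphism from $S_{\alpha+\beta}$ to $T_{\alpha,\beta}(f)$. Finally, if $d\ge2$ and $f_1\in H_\lambda(X)$, then all the $f_i$ can be taken in $H_\lambda(X)$.
\end{proof}

\section{Generic properties}
Let $\End(X)$ be the space of measure-preserving maps of $X$, with the topology of convergence in measure. The group $\Aut(X)$ of automorphisms is completely metrizable in this topology, so it is a $G_\delta$ subset of $\End(X)$. The map $(f,\alpha)\mapsto fr_\alpha$ from $C_\lambda(X)\times X$ to $\End(X)$ is continuous. We also use two facts from \cite{Hal}: the aperiodic automorphisms form a residual subset of $\Aut(X)$, and each of them has a dense conjugacy class.

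\generic*

\begin{proof}
(1)$\Rightarrow$(3). Let $O_i\subset\Aut(X)$ be open dense sets such that every element of $\bigcap O_i$ has $\mathcal P$. Consider the Vaught transform
$$\mathcal D=\Big\{T\in\Aut(X): hTh^{-1}\in\bigcap O_i\text{ for a residual set of }h\in\Aut(X)\Big\}.$$
It is invariant under conjugation, its elements have $\mathcal P$, and it is residual by the Kuratowski--Ulam theorem \cite[8.41]{Ke}. It is also a $G_\delta$ set. Indeed, it is the intersection, over all $i$ and all nonempty $U$ in a countable base of $\Aut(X)$, of the open sets $\{T: hTh^{-1}\in O_i\text{ for some }h\in U\}$. Hence $\mathcal D=\bigcap\tilde O_i$ with $\tilde O_i$ open in $\End(X)$.

By compactness of $X$ the sets
$$\mathcal G_i=\{f\in C_\lambda(X): fr_\alpha\in\tilde O_i\text{ for all }\alpha\}$$
are open. Choose an aperiodic element of $\mathcal D$, and apply Theorem~\ref{thm:main} to the corresponding constant family. The maps it produces belong to every $\mathcal G_i$. They are dense in $C_\lambda(X)$ and, for $d\ge2$, in the closure of $H_\lambda(X)$. As $\mathcal G_i$ is open, $\mathcal G_i\cap\mathcal C$ is dense in $\mathcal C$ in both cases. By Baire's theorem
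$$\mathcal G=\{f\in\mathcal C: fr_\alpha\in\mathcal D\text{ for all }\alpha\}$$
is a dense $G_\delta$ subset of $\mathcal C$. It is invariant under every $T_{\alpha,\beta}$ by \eqref{e:conj}.

The implication (3)$\Rightarrow$(2) is immediate.

(2)$\Rightarrow$(1). Let $\mathcal G_0\subset\mathcal C$ be a dense $G_\delta$ set of maps with $\mathcal P$. Let $\mathcal A\subset\Aut(X)$ be the set of conjugates of the elements of $\mathcal G_0\cap\Aut(X)$. It is analytic and invariant under conjugation. By the topological zero-one law \cite[8.46]{Ke} it is meagre or residual. Suppose that it is meagre. Apply the implication (1)$\Rightarrow$(3) to the property of being isomorphic to an element of $\Aut(X)\setminus\mathcal A$. This gives a map in $\mathcal G_0$ which is an automorphism and does not belong to $\mathcal A$, a contradiction. So $\mathcal A$ is residual, and its elements have $\mathcal P$.
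\end{proof}

It remains to prove the corollary.
\ergset*

\begin{proof}
By the mean ergodic theorem, $T\in\End(X)$ is ergodic if and only if
$$\inf_{t\ge1}\Big\|\frac1t\sum_{i<t}\phi\circ T^i-\int\phi\,d\lambda\Big\|_2=0$$
for all $\phi$ in a countable dense subset of $L^2(\lambda)$. This is a $G_\delta$ condition, so the set of ergodic parameters is a $G_\delta$ set.

Conversely, let $X\setminus\Lambda=\bigcup_{i\ge1}F_i$ with $F_i$ closed. Let $p_i(\alpha)\in[0,1/2]$ be the distance from $\alpha$ to $F_i$, or $1/2$ if $F_i$ is empty. On $[0,1]^{\Z}\times\Z/2\Z$, with the product of the uniform measures, consider the automorphism
$$\big((\xi_t)_t,\ e\big)\longmapsto\big((\xi_{t+1})_t,\ e+\one_{\xi_0<p_i(\alpha)}\big).$$
It is aperiodic and depends continuously on $\alpha$. It is mixing if $p_i(\alpha)>0$, and it is not ergodic if $p_i(\alpha)=0$. Let $S_\alpha$ be the product of these automorphisms over all $i$, transported to $\Omega$ by a fixed isomorphism. Then $S_\alpha$ is mixing for $\alpha\in\Lambda$ and not ergodic otherwise, and Theorem~\ref{thm:main} applies.

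For the last assertion take $d=1$ and $\Lambda=\emptyset$. By \cite[Theorem 1]{BCOT} there is an open dense set of $f\in C_\lambda(\T^1)$ for which all $T_{\alpha,\beta}(f)$ are leo. Its intersection with the dense set just obtained is dense.
\end{proof}

\end{document}
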